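# A short proof of the pointwise wave structure for the relativistic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhong decomposed the Green's function of the linearized hard-ball relativistic Boltzmann equation in $\mathbb R^3$ into a singular kinetic wave, fluid waves and an exponentially small remainder. They deduced pointwise bounds for small nonlinear solutions. We give short proofs of both theorems from the classical properties of the collision operator. We use no Mixture Lemma, no derivative of the collision kernel, no weighted energy estimate and no eigenfunction formulas. A single convolution inequality handles all nonlinear wave interactions.

## 1. The theorems

For $v\in\mathbb R^3$ put $v_0=\sqrt{1+|v|^2}$, $\tilde v=v/v_0$ and $M=e^{-v_0}$. For the distribution $M+\sqrt Mf$, the relativistic Boltzmann equation with cross section $1$ reads
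$$\partial_tf+\tilde v\cdot\nabla_xf=Lf+\Gamma(f,f),\qquad f(0)=f_0.\tag{1}$$
Here $Lf=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M)$ and
$$\Gamma(f_1,f_2)(v)=\int_{\mathbb R^3}\!\int_{\mathbb S^2}v_M\sqrt{M(u)}\,\big[f_1(v')f_2(u')-f_1(v)f_2(u)\big]\,d\Omega\,du,$$
$$v_M=\frac{g\sqrt{g^2+4}}{u_0v_0},\qquad g^2=2(u_0v_0-u\cdot v-1).$$
The post-collisional momenta satisfy $u'+v'=u+v$ and $u_0'+v_0'=u_0+v_0$. Write $L=K-\nu$, where $\nu(v)=4\pi\int v_MM(u)\,du$.

Let $\|\cdot\|$ denote the norm, or operator norm, of $H=L^2(\mathbb R^3_v)$. Let $\|f\|_{L^\infty_\beta}=\sup_v(1+v_0)^\beta|f|$. Functions are identified almost everywhere.

Let $\chi_0,\dots,\chi_4$ be the Gram–Schmidt orthonormalization of $(1,v_1,v_2,v_3,v_0)\sqrt M$, and let $N_0$ be their span. Let $P_0^1,P_0^2,P_0^3$ be the orthogonal projections onto the spans of $\chi_0$, of $\chi_1,\chi_2,\chi_3$, and of $\chi_4$. Their sum is $P_0$, and $P_1=I-P_0$. The sound speed is
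$$c=\sqrt{a^2+b^2},\qquad a=(\tilde v_1\chi_1,\chi_4),\quad b=(\tilde v_1\chi_1,\chi_0)>0.$$
By Bessel's inequality, $0<c\le1$.

The Green's function $G(t,x)$ is the operator-valued kernel of $e^{t(L-\tilde v\cdot\nabla_x)}$. Put $S^tf(x,v)=e^{-\nu(v)t}f(x-t\tilde v,v)$ and
$$J_0(t)=S^t\delta(x)I,\qquad J_j(t)=\int_0^tS^{t-s}KJ_{j-1}(s)\,ds,\qquad W_4=\sum_{j=0}^{12}J_j .$$
Throughout, $T=1+t$ and $B_m(t,\rho)=(1+\rho^2/T)^{-m}$.

**Theorem 1.** *We have $G=G_1+G_2+W_4$, where $\|G_2(t,x)\|\le Ce^{-(|x|+t)/D}$ and the low-frequency fluid part $G_1$ is smooth. Let $\alpha\in\mathbb N^3$, $Q\in\{I,P_0^1,P_0^2,P_0^3,P_1\}$ and $Q'\in\{I,P_1\}$. Let $n$ be $|\alpha|$ plus the number of $P_1$'s among $Q,Q'$. Then there are $C,D>0$ such that*
$$\|\partial_x^\alpha QG_1Q'\|\le C\Big[T^{-\frac{3+n}2}e^{-\frac{|x|^2}{DT}}+T^{-\frac{4+n}2}e^{-\frac{(|x|-ct)^2}{DT}}+\frac{\mathbf 1_{|x|\le ct}}{(\sqrt T+|x|)^{3+n}}+e^{-\frac{|x|+t}D}\Big].\tag{2}$$
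*The third term is absent when $Q=P_0^1$ or $P_0^3$.*

The first three terms are the diffusion, Huygens and Riesz waves.

**Theorem 2.** *Let $D_1>0$. There are $C,D_2>0$ with the following property. If $\delta_0$ is small enough and $\|f_0(x)\|_{L^\infty_2}\le\delta_0e^{-|x|/D_1}$, then (1) has a global mild solution with*
$$\|f(t,x)\|_{L^\infty_2}\le C\delta_0\Big[T^{-2}e^{-\frac{(|x|-ct)^2}{D_2T}}+e^{-\frac{|x|+t}{D_2}}+\Big(\frac{B_{3/2}(t,|x|)}{T^{3/2}}+\frac{B_1(t,|x|-ct)}{T^2}\Big)\mathbf 1_{|x|\le ct}\Big].\tag{3}$$
*It is unique among mild solutions that are bounded in $L^\infty_xL^\infty_2$ on bounded time intervals.*

Since $(\sqrt T+|x|)^{-3-n}\le T^{-(3+n)/2}B_{3/2}(t,|x|)$, these statements contain Theorems 1.1 and 1.2 of Li and Zhong [LZ], with the same $W_4$. For $n\ge1$ the Riesz term in (2) is sharper than theirs.

## 2. Earlier work and what is new

The wave structure was found for the compressible Navier–Stokes equations by Hoff–Zumbrun [HZ] and Liu–Wang [LW], and for the classical Boltzmann equation by Liu–Yu [LY1, LY2]. The only earlier proof of the relativistic theorems that I know is [LZ], which follows the Liu–Yu scheme. The recent paper [LQZ] uses the same scheme for a related system. For classical hard spheres, Lin–Wang–Wu [LWW] obtain sharper nonlinear interaction bounds by a finer case analysis. Those bounds are neither needed nor reproved here. Finite propagation speed for the relativistic equation is known [DE1, LLW].

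The contribution of this paper is the proof, which makes the following replacements.

| In [LZ] | Here |
|---|---|
| Derivative bounds for the kernel and for $\nu$, and the Mixture Lemma | Schur's test and Hölder's inequality (Lemma 3) |
| Quoted spectral and semigroup theorems | A compactness argument (Lemma 4) and bounded perturbation theory |
| Weighted energy estimates outside the Mach region | The inequality $\lvert\tilde v\rvert<1$ |
| Eigenfunction expansions and their pairings | Symmetry of one $5\times5$ matrix (Proposition 7) |
| Six families of interaction integrals, estimated in five lemmas and an appendix | One inequality (Lemma 8) and a subadditive weight |

Several tools are borrowed. Contour shifting combined with Kirchhoff's formula comes from [HZ, LW, LY2]. Lemma 3 is a resolvent estimate in the tradition of Ukai [U], and is akin to velocity averaging (compare [CCHS]). Lemma 4 uses the mechanism of the Shizuta–Kawashima condition [SK]. Optimizing over exponential weights is familiar from Davies' heat kernel bounds [D]. The passage from $L^2_v$ to $L^\infty_v$ by iterating $K$ is the usual Grad–Ukai argument.

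Below, $\lesssim$ hides a constant, and $D$ may increase from one occurrence to the next.

## 3. The collision operator

We take from the kinetic literature only the following classical facts [DE2, GS, S]. They are also the starting point of [LZ].

**(A)** $K$ is compact and self-adjoint on $H$. With constants $C_1,C_2$ and $w=\sqrt{g^2+4}\,|u-v|/(2g)$, its kernel is
$$k(v,u)=C_2\frac{(g^2+4)^{3/2}}{g\,u_0v_0}\Big(\frac1w+\frac{u_0+v_0}{2w^2}+\frac{u_0+v_0}{2w^3}\Big)e^{-w}-C_1v_Me^{-(u_0+v_0)/2}.$$

**(B)** $\ker L=N_0$, and $(Lf,f)\le-\mu\|P_1f\|^2$ for some $\mu>0$. Also $P_0\Gamma(f,f)=0$.

By these formulas $L$ commutes with the action of $O(3)$. They also give
$$0<\nu_0\le\nu\le C,\qquad |k(v,u)|\lesssim\frac{Y(u-v)}{\max(u_0,v_0)},\qquad Y(y)=\frac{e^{-|y|/4}}{|y|}.\tag{4}$$

To bound $\nu$, integrate $2(1-\tilde u\cdot\tilde v-1/u_0)\le g^2/(u_0v_0)\le v_M\le4$ against $M(u)$. The odd term drops out.

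To bound $k$, note that $g^2=|u-v|^2-(u_0-v_0)^2\le|u-v|^2$. Hence $4w^2\ge g^2+4$ and $w\ge\max(1,|u-v|/2)$. The first term of $k$ is therefore at most $Cw^2e^{-w}/(|u-v|\min(u_0,v_0))$. Now use $\max(u_0,v_0)\le(1+|u-v|)\min(u_0,v_0)$. For the second term, use $v_M\le4$ and $|u-v|\le u_0+v_0$.

In particular $L$ is bounded. Since $Y\in L^2$ and $(1+|y|)Y\in L^1$, (4) also shows that
$$K:H\to L^\infty_1\quad\text{and}\quad K:L_1^\infty\to L^\infty_2\quad\text{are bounded.}\tag{5}$$

## 4. Reduction to low frequencies

Normalize the Fourier transform by $\hat\delta=1$. Then $\hat G=e^{tB(\xi)}$, where $B(\xi)=L-i\tilde v\cdot\xi$ is a bounded operator. For real $\xi$ this semigroup is contractive, and its Dyson series is
$$e^{tB(\xi)}=\sum_{j\ge0}\hat J_j(t,\xi),\qquad\|\hat J_j(t,\xi)\|\le e^{-\nu_0t}\frac{(t\|K\|)^j}{j!}.\tag{6}$$
Put $R=G-W_4=\sum_{j\ge13}J_j$.

**Lemma 3.** *There is $r_1$ such that $\|\hat R(t,\xi)\|\lesssim e^{-\nu_0t/2}|\xi|^{-49/16}$ for $|\xi|\ge r_1$.*

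*Proof.* The Fourier transform in time of $e^{\nu_0t/2}\hat J_j\mathbf 1_{t\ge0}$ is $Z(KZ)^j$, where $Z$ is multiplication by
$$Z(v)=\big(\nu(v)-\tfrac{\nu_0}2+i(\tau+\tilde v\cdot\xi)\big)^{-1},\qquad|Z|\lesssim(1+|\tau+\tilde v\cdot\xi|)^{-1}.$$
Its norm is at most $\|Z\|N^j$, where $N=\big\||Z|^{1/2}K|Z|^{1/2}\big\|$.

Let $p=16/5$, so that $Y\in L^{p'}$. Schur's test with test function $|Z|^{1/2}$, followed by (4) and Hölder's inequality, gives
$$N\le\sup_v\int|k(v,u)|\,|Z(u)|\,du\lesssim\|Z/u_0\|_{L^p}.$$
In polar coordinates $u=\rho\omega$ we have $\int_{\mathbb S^2}|Z|^p\,d\omega\lesssim u_0/(\rho|\xi|)$. Since $p>3$,
$$\|Z/u_0\|_{L^p}^p\lesssim|\xi|^{-1}\int_0^\infty\rho\,u_0^{1-p}\,d\rho\lesssim|\xi|^{-1}.$$
If $|\tau|\ge2|\xi|$, we also have $N\lesssim|\tau|^{-1}$, because $|\tilde v|<1$. Thus $N\le C_0(|\tau|+|\xi|)^{-1/p}$ for all $\tau$ when $|\xi|\ge1$.

Fourier inversion in $\tau$ now gives, uniformly in $j\ge13$,
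$$\|\hat J_j(t,\xi)\|\lesssim e^{-\nu_0t/2}\,|\xi|\,\big(C_0|\xi|^{-1/p}\big)^j .$$
For large $|\xi|$, sum the geometric series and note that $1-13/p=-49/16$. ∎

**Lemma 4.** *For every real $\xi\ne0$, $\|e^{B(\xi)}\|<1$.*

*Proof.* By (6), $(e^{B(\xi)})^*e^{B(\xi)}$ equals $e^{-2\nu}$ plus a compact operator. Its essential spectrum therefore lies in $[0,e^{-2\nu_0}]$. So if $\|e^{B(\xi)}\|=1$, this norm is attained at some $f\ne0$.

Then $f(s)=e^{sB(\xi)}f$ has constant norm on $[0,1]$. Since $\frac d{ds}\|f(s)\|^2\le-2\mu\|P_1f(s)\|^2$, we get $f(s)\in N_0$, and so $f'(s)=-i\tilde v\cdot\xi\,f(s)$. The span of the $f(s)$ is thus a nonzero finite-dimensional space invariant under multiplication by $\tilde v\cdot\xi$. This is impossible: the level sets of $\tilde v\cdot\xi$ are null, so this multiplication has no eigenvector. ∎

Now let $z\in\mathbb C^3$ be small. The spectrum of $L$ lies in $\{0\}\cup[-\|L\|,-\mu]$, and $\|B(z)-L\|\le|z|$. Hence [K]
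$$\Pi(z)=\frac1{2\pi i}\oint_{|\lambda|=\mu/2}(\lambda-B(z))^{-1}d\lambda$$
is a holomorphic projection of rank five that commutes with $B(z)$, and $\Pi(0)=P_0$. Integrating $e^{t\lambda}(\lambda-B(z))^{-1}$ over the curve at distance $\mu/2$ from $[-\|L\|,-\mu]$ gives
$$\|e^{tB(z)}(I-\Pi(z))\|\lesssim e^{-\mu t/2}.\tag{7}$$

We fix $r_0>0$ so small that every statement made for small $z$ or $\eta$, here and below, holds on a neighbourhood of the closed ball of radius $2r_0$. Define
$$G_{\rm fl}(t,x)=(2\pi)^{-3}\int_{|\xi|\le r_0}e^{ix\cdot\xi}e^{tB(\xi)}\Pi(\xi)\,d\xi .$$

**Proposition 5.** *$R(t,\cdot)$ is continuous and vanishes for $|x|>t$. Moreover $\|R(t,x)-G_{\rm fl}(t,x)\|\lesssim e^{-t/D}$.*

*Proof.* By Lemma 4 and continuity in $\xi$, we have $\|e^{tB(\xi)}\|\lesssim e^{-t/D}$ on the compact set $r_0\le|\xi|\le r_1$. By (6), $\|\hat W_4\|\lesssim e^{-\nu_0t/2}$. Together with (7), this gives $\|\hat R-\hat G_{\rm fl}\|\lesssim e^{-t/D}$ for $|\xi|\le r_1$. Since $49/16>3$, Lemma 3 then yields $\int\|\hat R-\hat G_{\rm fl}\|\,d\xi\lesssim e^{-t/D}$. This proves the continuity and the bound.

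Since $|\tilde v|<1$, convolution with $J_j(t)$ enlarges spatial supports by at most $t$. The series (6) converges in operator norm on $L^2_{x,v}$, so the same holds for $R(t)$. ∎

## 5. The fluid symbol

A *heat symbol* on $\mathbb C^d$ is a family $\sigma(t,\cdot)$, $t\ge1$, of scalar- or operator-valued holomorphic functions on $|z|<2r_0$ such that, for some $C,\kappa>0$,
$$\|\sigma(t,z)\|\le C\exp\big(-\kappa t|\operatorname{Re}z|^2+Ct|\operatorname{Im}z|^2\big).\tag{8}$$
This class is closed under sums, under multiplication by bounded holomorphic functions, and under multiplication by $\sqrt t\,z_j$. Put
$$E_0(x)=e^{-|x|^2/Dt}+e^{-t/D},\qquad E_c(x)=e^{-(|x|-ct)^2/Dt}+e^{-t/D}.$$

**Lemma 6.**

(a) *Let $\sigma$ be a heat symbol on $\mathbb C^3$, and put $\check\sigma(x)=(2\pi)^{-3}\int_{|\xi|\le r_0}e^{ix\cdot\xi}\sigma(t,\xi)\,d\xi$. Then $\|\nabla^j\check\sigma\|\lesssim t^{-(3+j)/2}E_0$ for each $j\ge0$.*

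(b) *Let $\beta\in\mathbb N^3$. Let $h$ be a heat symbol on $\mathbb C$ that has parity $(-1)^{|\beta|}$ and vanishes at $0$ to order at least $|\beta|$. Then $(\xi/|\xi|)^\beta h(t,|\xi|)$ extends to a heat symbol on $\mathbb C^3$.*

*Proof.* (a) By the closure properties it suffices to treat $j=0$. Rotate so that $x=|x|e_1$. For fixed $\xi_2,\xi_3$, shift the $\xi_1$-interval to height $\theta=\epsilon\min(|x|/t,1)$, with $\epsilon$ small.

On the vertical sides $|\operatorname{Re}z|=r_0$, so they contribute $O(e^{-\kappa r_0^2t/2})$. The horizontal sides contribute at most
$$Ct^{-3/2}e^{-\theta|x|+Ct\theta^2}\le Ct^{-3/2}e^{-\theta|x|/2}.$$
Finally, $\theta|x|\ge\epsilon\min(|x|^2/t,t)$.

(b) The function $\tilde h=h/(\sqrt t\,\eta)^{|\beta|}$ is even and holomorphic. It clearly satisfies (8) for $|\eta|\ge r_0/\sqrt t$. Inside that disc the exponential in (8) is comparable to $1$, and the maximum principle gives (8) there too.

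Since $\tilde h$ is even, $\tilde h(t,\sqrt{z\cdot z})$ is holomorphic in $z\in\mathbb C^3$, $|z|<2r_0$. It is a heat symbol, because $\eta^2=z\cdot z$ implies
$$(\operatorname{Im}\eta)^2=\tfrac12(|\eta^2|-\operatorname{Re}\eta^2)\le|\operatorname{Im}z|^2,\qquad(\operatorname{Re}\eta)^2\ge|\operatorname{Re}z|^2-|\operatorname{Im}z|^2 .$$
Multiply it by $(\sqrt t\,z)^\beta$. ∎

For small $z$, the map $U(z)=\Pi(z)\big(P_0\Pi(z)|_{N_0}\big)^{-1}$ is a bijection from $N_0$ onto the range of $\Pi(z)$, with inverse $P_0$. Therefore
$$e^{tB(z)}\Pi(z)=U(z)\,e^{tA(z)}P_0\Pi(z),\qquad A(z):=P_0B(z)U(z)=-iP_0(\tilde v\cdot z)U(z).\tag{9}$$
Identify $N_0$ with $\mathbb C^2\oplus\mathbb C^3$ through the basis $(\chi_0,\chi_4;\chi_1,\chi_2,\chi_3)$. A matrix $O\in O(3)$ acts on $N_0$ as $I\oplus O$. The symmetry of $L$ gives
$$A(Oz)=(I\oplus O)\,A(z)\,(I\oplus O)^{-1}.\tag{10}$$

**Proposition 7.** *There are matrix-valued heat symbols $\sigma_0,\sigma_1,\sigma_2$ and a scalar heat symbol $\sigma_3$ such that, for $t\ge1$ and $0<|\xi|\le r_0$,*
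$$e^{tA(\xi)}=\sigma_0+\frac{\sin ct|\xi|}{\sqrt t\,|\xi|}\,\sigma_1+\cos(ct|\xi|)\,\sigma_2+\frac{1-\cos ct|\xi|}{|\xi|^2}\begin{pmatrix}0&0\\0&\xi\xi^{\mathsf T}\end{pmatrix}\sigma_3 .\tag{11}$$

*Proof. Step 1: one direction.* By (10), the holomorphic matrix $iA(\eta e_1)/\eta=P_0\tilde v_1U(\eta e_1)$ commutes with the orthogonal maps fixing $e_1$. It therefore consists of a $3\times3$ block on the span of $\chi_0,\chi_4,\chi_1$ and a scalar on the span of $\chi_2,\chi_3$. At $\eta=0$ the scalar is $0$, and the block is
$$\begin{pmatrix}0&0&b\\0&0&a\\b&a&0\end{pmatrix},$$
whose eigenvalues $0,\pm c$ are simple. So for small $\eta$, the matrix $A(\eta e_1)$ has a holomorphic basis of eigenvectors. Its eigenvalues are $\lambda_j=-i\eta\gamma_j(\eta)$, with $\gamma_j$ holomorphic and $\gamma_j(0)\in\{0,\pm c\}$.

Applying $U$ gives eigenvectors $f_j(\eta)$ of $B(\eta e_1)$, so that $Lf_j=i\eta(\tilde v_1-\gamma_j)f_j$. For real $\eta$,
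$$-\operatorname{Re}\lambda_j\,\|f_j\|^2=-(Lf_j,f_j)\ge\frac{\|Lf_j\|^2}{\|L\|}=\eta^2\,\frac{\|(\tilde v_1-\gamma_j)f_j\|^2}{\|L\|}.$$
The last norm is nonzero at $\eta=0$, since multiplication by $\tilde v_1$ has no eigenvector. Hence $\lambda_j=-i\gamma_j(0)\eta-\kappa_j\eta^2+O(\eta^3)$ with $\operatorname{Re}\kappa_j>0$.

It follows that $e^{t\lambda_j}$ is $e^{-i\gamma_j(0)\eta t}$ times a heat symbol. So every linear combination $m$ of entries of $e^{tA(\eta e_1)}$ has the form
$$m(t,\eta)=h_0+h_1\sin ct\eta+h_2\,(1-\cos ct\eta),\tag{12}$$
where $h_0,h_1,h_2$ are heat symbols on $\mathbb C$.

*Step 2: all directions.* By (10) and the block structure, for real $\eta$ and $\omega\in\mathbb S^2$,
$$e^{tA(\eta\omega)}=\begin{pmatrix}m_1&m_2\,\omega^{\mathsf T}\\ \omega\,m_3&m_4I+m_5\,\omega\omega^{\mathsf T}\end{pmatrix},$$
where the entries of the $m_i(t,\eta)$ have the form (12). Replacing $(\eta,\omega)$ by $(-\eta,-\omega)$ shows that $m_1,m_4,m_5$ are even and $m_2,m_3$ are odd. Also $m_5(t,0)=0$, because $A(0)=0$.

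Each entry is thus a sum of terms $\omega^\beta m$, where $|\beta|\le2$ and $m$ has parity $(-1)^{|\beta|}$. Symmetrizing (12) in $\eta$, we may assume that $h_0$, $\sqrt t\,\eta h_1$ and $h_2$ have this parity too.

If $|\beta|\le1$, Lemma 6(b) applies to all three. This produces terms of the first three types in (11).

If $|\beta|=2$, then $m=m_5$. The even functions $h_0$ and $\sqrt t\,\eta h_1$ vanish at $0$, hence to second order, and Lemma 6(b) again applies to them. What remains is the last term of (11), with $\sigma_3=h_2(t,|\xi|)$. This is a heat symbol by Lemma 6(b) with $\beta=0$. ∎

## 6. Proof of Theorem 1

We first show that, for $t\ge1$,
$$\|\partial^\alpha_xQG_{\rm fl}Q'\|\lesssim t^{-\frac{3+n}2}E_0+t^{-\frac{4+n}2}E_c+(\sqrt t+|x|)^{-3-n}\mathbf 1_{|x|\le ct}.\tag{13}$$

The functions $P_1U(z)$ and $P_0\Pi(z)P_1$ vanish at $z=0$. So each has the form $\sum z_jF_j(z)$, with $F_j$ bounded and holomorphic. By (9) and (11), $\partial_x^\alpha QG_{\rm fl}Q'$ is therefore a finite sum of terms obtained by applying one of the Fourier multipliers
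$$1,\qquad\frac{\sin ct|\xi|}{\sqrt t\,|\xi|},\qquad\cos ct|\xi|,\qquad\frac{1-\cos ct|\xi|}{|\xi|^2}\,\xi_i\xi_j\tag{14}$$
to a derivative of order $n$ of some $\check\sigma$. If $Q=P_0^1$ or $P_0^3$, then $QU=Q$ annihilates the last term of (11), so the fourth multiplier does not occur.

We use Kirchhoff's formula, together with its derivative and its integral in $\rho$. They say that the multipliers $\sin(\rho|\xi|)/|\xi|$, $\cos\rho|\xi|$ and $(1-\cos\rho|\xi|)/|\xi|^2$ send a function $\varphi$, respectively, to
$$\int_{|y|=\rho}\frac{\varphi(x-y)}{4\pi\rho}\,dS,\qquad\int_{|y|=\rho}\frac{\varphi(x-y)-y\cdot\nabla\varphi(x-y)}{4\pi\rho^2}\,dS,\qquad\int_{|y|<\rho}\frac{\varphi(x-y)}{4\pi|y|}\,dy .$$
We also use the bounds
$$\sup_{|y|\le\sqrt t}E_0(x-y)\lesssim E_0(x),\qquad\int_{|y|=ct}E_0(x-y)\,dS\lesssim t\,E_c(x).\tag{15}$$
The first is clear. For the second, apply $|x-y|\ge\big||x|-ct\big|$ to half of the Gaussian exponent. The other half integrates to $O(t)$, because a sphere meets any ball of radius $\ell$ in area at most $4\pi\ell^2$.

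**Diffusion and Huygens waves.** By Lemma 6(a), the first multiplier in (14) contributes $O(t^{-(3+n)/2}E_0)$. By Kirchhoff's formula and (15), the second and third contribute $O(t^{-(4+n)/2}E_c)$.

**Riesz wave.** The fourth multiplier gives a constant multiple of
$$\int_{|y|<ct}|y|^{-1}\,\partial^\gamma\check\sigma(x-y)\,dy,\qquad|\gamma|=n+2 .$$
The ball $|y|<c\sqrt t$ contributes $O(t\cdot t^{-(5+n)/2}E_0)$, which is a diffusion wave.

On the remaining annulus, integrate by parts $n+2$ times. For $\rho\in\{c\sqrt t,ct\}$, the boundary terms on $|y|=\rho$ are bounded by a constant times
$$\sum_{j=0}^{n+1}\rho^{-1-j}\int_{|y|=\rho}\|\nabla^{n+1-j}\check\sigma(x-y)\|\,dS\lesssim\frac{t^{-(4+n)/2}}\rho\int_{|y|=\rho}E_0(x-y)\,dS .$$
By (15), this is $O(t^{-(3+n)/2}E_0)$ on the inner sphere and $O(t^{-(4+n)/2}E_c)$ on the outer sphere.

On the annulus we have $\sqrt t+|x|\lesssim|y|\,(1+|x-y|/\sqrt t)$ and $|x-y|\ge(|x|-ct)_+$. So the volume term is bounded by a constant times
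$$t^{-3/2}\int_{c\sqrt t<|y|<ct}\frac{E_0(x-y)}{|y|^{3+n}}\,dy\lesssim\frac{e^{-(|x|-ct)_+^2/Dt}}{(\sqrt t+|x|)^{3+n}}+e^{-t/D}.$$
For $|x|\le ct$ the first term on the right is the Riesz wave. For $|x|>ct$ it is $O(t^{-3-n}E_c)$. This proves (13).

**Conclusion.** Choose a smooth $\zeta$ equal to $1$ on $|x|\le1$ and supported in $|x|\le2$. Put
$$G_1=\zeta(x/T)\,G_{\rm fl},\qquad G_2=\zeta(x/T)\,(R-G_{\rm fl}).$$
By Proposition 5, $G_1+G_2=R$. On $|x|\le2T$ we have $e^{-t/D}\lesssim e^{-(|x|+t)/3D}$. Hence Proposition 5 gives the bound on $G_2$.

Each derivative falling on the cutoff gains a factor $T^{-1}$ and is supported in $|x|\ge T>ct$, where there is no Riesz wave. So (13) gives (2) for $t\ge1$. For $t\le1$, the function $G_1$ is supported in $|x|\le4$ and has bounded derivatives of every order, so (2) holds there too. ∎

## 7. Proof of Theorem 2

### 7.1. One convolution inequality

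Define
$$d_0=\sqrt T+|x|,\qquad d_c=\sqrt T+\big||x|-ct\big|,\qquad d_-=\sqrt T+(ct-|x|)_+ ,$$
$$p=p_0+p_c=d_0^{-4}+T^{-1/2}d_c^{-4},\qquad q=d_0^{-6}+T^{-2}d_c^{-4},\qquad\psi=d_0^{-3}+T^{-1}d_-^{-2}.$$
The functions $p$, $q$ and $\psi$ will bound the propagator, the source and the solution.

**Lemma 8.** $\displaystyle\int_0^t\!\!\int_{\mathbb R^3}p(t-s,x-y)\,q(s,y)\,dy\,ds\lesssim\psi(t,x).$

*Proof.* Polar coordinates give $\int d_0^{-4}dx\lesssim T^{-1/2}$ and $\int d_c^{-4}dx\lesssim T^{1/2}$. Also $|x|\le2\sqrt T\,d_c$. Therefore
$$p\lesssim\min(T^{-2},|x|^{-5/2}),\quad\int p\,dx\lesssim1,\qquad q\lesssim\min(T^{-3},|x|^{-4}),\quad\int q\,dx\lesssim T^{-3/2}.\tag{16}$$

We need one tail bound:
$$\iint_{s+|y|\ge\delta/2}q(s,y)\,dy\,ds\lesssim\delta^{-1/2}\qquad(\delta\ge1).\tag{17}$$
The part $s\ge\delta/6$ is covered by (16). On the rest, $|y|\ge\delta/3\ge2s$, so $q\lesssim(1+s)^{-1}|y|^{-4}$. That part contributes $O(\delta^{-1}\log(1+\delta))$.

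Put $r=|x|$ and $\delta=ct-r$. Splitting at $s=t/2$ and using (16) shows that the integral in the lemma is $O(T^{-2}\cdot1+T^{-3}\cdot T)=O(T^{-2})$. This suffices if $r\le\sqrt T$ or $\delta\le\sqrt T$, since then $\psi\gtrsim T^{-2}$.

Otherwise both $r$ and $\delta$ lie in $[\sqrt T,T]$, and $\psi\gtrsim r^{-3}+T^{-1}\delta^{-2}$. In each row of the following table, we bound one factor by its supremum and integrate the other over the region.

| Times | Part of $p$ | Region | Supremum | Integral of the other factor |
|---|---|---|---|---|
| $s\ge t/2$ | $p$ | $\lvert y\rvert\ge r/2$ | $q\lesssim r^{-6}+T^{-4}$ | $O(T)$ |
| $s\ge t/2$ | $p$ | $\lvert x-y\rvert\ge r/2$ | $p\lesssim r^{-5/2}$ | $O(T^{-1/2})$ |
| $s\le t/2$ | $p_0$ | $\lvert y\rvert\ge r/2$ | $q\lesssim r^{-4}$ | $O(T^{1/2})$ |
| $s\le t/2$ | $p_0$ | $\lvert x-y\rvert\ge r/2$ | $p_0\lesssim r^{-4}$ | $O(1)$ |
| $s\le t/2$ | $p_c$ | $s+\lvert y\rvert\le\delta/2$ | $p_c\lesssim T^{-1/2}\delta^{-4}$ | $O(1)$ |
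| $s\le t/2$ | $p_c$ | $s+\lvert y\rvert\ge\delta/2$ | $p_c\lesssim T^{-5/2}$ | $O(\delta^{-1/2})$ |

Row five uses $c(t-s)-|x-y|\ge\delta-s-|y|\ge\delta/2$, and row six uses (17). The rows cover the whole integral. Since $r,\delta\in[\sqrt T,T]$, the first four products are $O(r^{-3})$ and the last two are $O(T^{-1}\delta^{-2})$. ∎

### 7.2. A subadditive weight

The decay outside the sound cone is carried by
$$\phi(t,x)=\max_{0\le\theta\le1}\big\{\theta(|x|-ct)-\theta^2t\big\}.$$
As a maximum of subadditive functions, it satisfies
$$\phi(t,x)\le\phi(t-s,x-y)+\phi(s,y)\qquad(0\le s\le t).\tag{18}$$
With $\rho=(|x|-ct)_+$, we have
$$\min\Big(\frac{\rho^2}{4T},\frac{|x|+t}4\Big)\le\phi\le\min\Big(1+\frac{\rho^2}{4T},\,|x|\Big).\tag{19}$$
For the upper bound, complete the square. For the lower bound, take $\theta=\min(\rho/2T,1)$, and note that $|x|+t\le2\rho$ when $\rho\ge2T$.

Put $\Psi=\psi e^{-\epsilon\phi}$, where $\epsilon\le\frac12\min(\nu_0,1/D_1)$ is small and positive. We need three properties.

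**(i)** *$\Psi$ is at most a constant times the bracket in (3), and $\Psi^2\lesssim qe^{-\epsilon\phi}$.*

For $|x|\le ct$ both claims are immediate. For $|x|>ct$ we have $\psi\lesssim T^{-2}$. Both claims then follow from the lower bound in (19), which gives in particular $e^{-\epsilon\phi}\lesssim(1+\rho/\sqrt T)^{-4}$.

**(ii)** *$\|R\|\lesssim\Psi$ and $\|RP_1\|\lesssim pe^{-\epsilon\phi}$.*

Apply Theorem 1 to $R=G_1+G_2$. By the upper bound in (19), multiplying (2) by $e^{\epsilon\phi}$ only changes $C$ and $D$ when $\epsilon$ is small. The right side of (2) is $O(\psi)$ for $n=0$ and $O(p)$ for $n=1$.

**(iii)** *$\Psi(t-s,x-y)\lesssim(1+s+|y|)^3e^{\epsilon|y|}\,\Psi(t,x)$ for $0\le s\le t$.*

The functions $T,d_0,d_-$ are Lipschitz and at least $1$. So each changes by a factor $O(1+s+|y|)$. For the exponential, use (18) and $\phi(s,y)\le|y|$.

### 7.3. The fixed point

Let $X_H$, $X_1$, $X_2$ be the spaces in which $f(t,x)/\Psi(t,x)$ is bounded in $H$, $L^\infty_1$, $L_2^\infty$ respectively, with the supremum norms. By (5), $K$ maps $X_H$ to $X_1$ and $X_1$ to $X_2$. Note also that $L_2^\infty\subset H$.

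Put $\mathcal SF(t)=\int_0^tS^sF(t-s)\,ds$. Property (iii) with $y=s\tilde v$ shows that $\mathcal S$ is bounded on $X_1$ and on $X_2$, since $\epsilon\le\nu_0/2$. Because $\Psi(0,x)\ge e^{-\epsilon|x|}$, it also shows that $\|S^tf_0\|_{X_2}\lesssim\delta_0$.

Consider the linear problem
$$\partial_tf+\tilde v\cdot\nabla_xf=Lf+F,\quad f(0)=f_0,\qquad\text{where }P_0F=0,\quad\|F(t,x)\|_{L^\infty_2}\le\Lambda\Psi^2 .$$
We claim that
$$\|f\|_{X_2}\lesssim\delta_0+\Lambda.\tag{20}$$

Put $f^{(0)}=S^tf_0+\mathcal SF$. Since $\Psi\le2$, this function obeys the bound (20). The solution is $f=\sum_{j\ge0}(\mathcal SK)^jf^{(0)}$, where the series converges in $L^2_{x,v}$. Its tail is
$$f^R:=\sum_{j\ge13}(\mathcal SK)^jf^{(0)}=R(t)*f_0+\int_0^tR(t-s)P_1*F(s)\,ds .$$
By (ii) and (iii), the first term is $O(\delta_0\Psi)$ in $H$. By (i), (ii), (18) and Lemma 8, the $H$-norm of the second is at most
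$$C\Lambda\,e^{-\epsilon\phi(t,x)}\int_0^t\!\!\int p(t-s,x-y)\,q(s,y)\,dy\,ds\lesssim\Lambda\Psi .$$
Thus $\|f^R\|_{X_H}\lesssim\delta_0+\Lambda$. The claim (20) now follows from
$$f=\sum_{j=0}^{14}(\mathcal SK)^jf^{(0)}+(\mathcal SK)^2f^R .$$

Finally, $v_M\le4$ and $1+v_0\le(1+v_0')(1+u_0')$ give
$$\|\Gamma(f_1,f_2)\|_{L^\infty_2}\lesssim\|f_1\|_{L^\infty_2}\|f_2\|_{L^\infty_2}.\tag{21}$$
Let $\mathcal Tf$ solve the linear problem with $F=\Gamma(f,f)$. By (B), $P_0F=0$. By (20), (21) and bilinearity,
$$\|\mathcal Tf\|_{X_2}\le C\delta_0+C\|f\|_{X_2}^2,\qquad\|\mathcal Tf_1-\mathcal Tf_2\|_{X_2}\le C\big(\|f_1\|_{X_2}+\|f_2\|_{X_2}\big)\|f_1-f_2\|_{X_2}.$$
For small $\delta_0$, the map $\mathcal T$ is a contraction of the ball of radius $2C\delta_0$ in $X_2$. Its fixed point is a mild solution, that is,
$$f=S^tf_0+\mathcal S\big(Kf+\Gamma(f,f)\big).$$
It satisfies (3) by (i). Uniqueness in the stated class follows from this integral equation, (5), (21) and Gronwall's inequality. ∎
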